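\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage[bibliography=common]{apxproof}

\newtheoremrep{thm}{Theorem}
\newtheoremrep{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Optimal tie-breaking by revealed preference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel and Goyal (2023) showed that in two-player ratio-form and difference-form contests, both players work less when ties go more often to the stronger one, and that the tie-breaking rule is irrelevant between equals. We give a simpler proof, which treats the two forms at once. In either form, the weaker player's effort acts as a price on the stronger player's lead. A single revealed-preference comparison then yields both the uniqueness of equilibrium and the monotonicity of effort. The comparison uses neither implicit differentiation nor second derivatives, and it applies whenever pure-strategy equilibria exist. It also extends beyond linear and quadratic costs.
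\end{abstract}

\section{Introduction}

A contest that must produce a winner needs a rule for the event that neither side prevails. A deadlocked vote may be settled by lot, and a firm that cannot rank two candidates may promote the senior one. Contestants know the rule when they decide how hard to work, so the rule is an instrument of design. This paper gives a short explanation of why a designer who values effort should hand ties to the weaker contestant.

The result is due to \citet{gg}, who consider contests decided by the ratio or by the difference of two efforts. Their proof, the only one we know, takes the two forms separately. In each, it first solves for the equilibrium and then studies how the solution depends on the rule. For ratios, the solution is explicit and the argument is already brief. For differences, they show that an auxiliary function is monotone and has a unique root, express total effort through that root, differentiate the root implicitly, and sign the derivative using a bound on the curvature of the success function.

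Our contribution is to replace these steps by one comparison that serves both forms. We keep the first-order conditions, which make efforts proportional to valuations. We then let the stronger player choose her \emph{lead} instead of her effort. In both forms, her rival's effort enters this problem as a linear price, and comparing her choices in two equilibria shows that the price cannot rise when the rule moves in her favor. Taking the two rules to be equal gives uniqueness. Curvature is needed only for existence, so the conclusion holds for any pure-strategy equilibria, whether or not payoffs are concave.

The paper belongs to the literature on ties in contests. Success functions that allow draws were developed by \citet{jia} and \citet{vy}, among others, and \citet{szech} shows the benefit of awarding ties to the weaker bidder in all-pay auctions. The ratio-form equilibrium is due to \citet{baik}, and \citet{bgg} analyze ratio and difference technologies within one framework. Uniqueness without concavity is not new in itself: \citet{sw} show that, in broad classes of two-player contests, a strict pure equilibrium is even the only coarse correlated equilibrium. Their result concerns a fixed game, while our comparison also orders the equilibria of different games.

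Our method comes from the literature on monotone comparative statics. Comparing two maximizers through the difference of their objectives is the standard argument of \citet{topkis} and \citet{ms}, and using first-order conditions to exclude a common maximizer is the idea of \citet{es}. What we add is the choice of variable that makes these single-agent arguments apply to the equilibrium of the contest. No result from any of these papers is used in our proofs.

Section 2 sets up the model, and Section 3 proves the theorem. Section 4 discusses strict monotonicity and other cost functions, and Section 5 offers closing remarks.

\section{Model}

We use the model of \citet{gg}. Two risk-neutral players value a prize at $V_1\geq V_2>0$, and we write $\beta=V_1/V_2$. They simultaneously choose efforts $x_1,x_2\geq 0$ and pay $c(x_1),c(x_2)$. The outcome depends on the \emph{lead} $\theta$ of player 1, defined in one of two ways.

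\begin{center}
\begin{tabular}{lcc}
\hline
 & Ratio form & Difference form\\
\hline
Lead of player 1, $\theta$ & $x_1/x_2$ & $x_1-x_2$\\
Lead of player 2, $\bar\theta$ & $x_2/x_1$ & $x_2-x_1$\\
Lead at equal efforts, $\ell$ & $1$ & $0$\\
Leads at positive efforts, $\Theta$ & $(0,\infty)$ & $\mathbb{R}$\\
Cost, $c(x)$ & $x$ & $x^2/2$\\
\hline
\end{tabular}
\end{center}

Players 1 and 2 win outright with probabilities $p(\theta)$ and $p(\bar\theta)$. The remaining probability, $p_0(\theta)=p_0(\bar\theta)$, is that of a tie. The functions $p$ and $p_0$ are differentiable on $\Theta$. In the ratio form they are also defined and continuous at $0$, and the outcome probabilities at the profile $(0,0)$ may be chosen arbitrarily.

Under the \emph{tie-breaking rule} $q\in[0,1]$, a tie goes to player 1 with probability $q$ and otherwise to player 2. With $z_q=p+qp_0$, the payoffs are
\begin{equation}\label{pay}
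\Pi_1=V_1z_q(\theta)-c(x_1),\qquad
\Pi_2=V_2\bigl(1-z_q(\theta)\bigr)-c(x_2)=V_2z_{1-q}(\bar\theta)-c(x_2).
\end{equation}
Equilibrium always means pure-strategy Nash equilibrium. The designer picks $q$ to maximize the sum of the equilibrium efforts.

\section{Ratio-form and difference-form contest success functions}

We work with three assumptions. The first says that effort helps.

\begin{assumption}\label{a:mono}
For every $q$, we have $z_q'>0$ on $\Theta$. In the ratio form, also $z_q(0)=0$, so an idle player surely loses to an active one.
\end{assumption}

The second serves only to guarantee that the first-order conditions produce an equilibrium.

\begin{assumption}\label{a:curv}
For every $q$, the function $z_q$ is twice differentiable on $\Theta$, with $z_q''\leq 0$ in the ratio form and $z_q''\leq 1/V_1$ in the difference form.
\end{assumption}

The third says that closer contests are tied more often.

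\begin{assumption}\label{a:tie}
The function $p_0$ is nondecreasing for $\theta\leq\ell$ and nonincreasing for $\theta\geq\ell$. In particular, $p_0'(\ell)=0$ and $p_0'\leq 0$ on $[\ell,\infty)$.
\end{assumption}

Our first two assumptions are implied by Assumption 1 (ratios) or Assumption 3 (differences) of \citet{gg}. Our third is their Assumption 2 or 4.

We begin with the first-order conditions. Put $m_q(\theta)=\theta z_q'(\theta)$ in the ratio form and $m_q(\theta)=z_q'(\theta)$ in the difference form. At a positive profile $x$ with lead $\theta$, the derivative $\partial\Pi_i/\partial x_i$ equals $V_im_q(\theta)/x_i-1$ and $V_im_q(\theta)-x_i$, respectively. In both forms, the conditions are therefore
\begin{equation}\label{foc}
x_1=V_1m_q(\theta),\qquad x_2=V_2m_q(\theta).
\end{equation}
Under Assumption \ref{a:mono}, these formulas define a positive profile for each $\theta\in\Theta$. That profile has lead $\theta$ exactly when
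\begin{equation}\label{lead}
\theta=\beta\quad\text{(ratio form)},\qquad
\theta=(V_1-V_2)z_q'(\theta)\quad\text{(difference form)}.
\end{equation}
So positive solutions of \eqref{foc} correspond one-to-one to roots of \eqref{lead}.

\begin{lemrep}\label{l:foc}
Under Assumption \ref{a:mono}, every equilibrium is a positive solution of \eqref{foc}. If Assumption \ref{a:curv} also holds, then every positive solution of \eqref{foc} is an equilibrium, and one exists.
\end{lemrep}

\begin{proof}
In the difference form, the marginal payoff at zero effort is $V_iz_q'>0$. In the ratio form, a lone active player gains by halving her effort, and at $(0,0)$ a player who gets the prize with probability at most $1/2$ gains from a small positive effort. Hence every equilibrium is positive and satisfies \eqref{foc}.

Under Assumption \ref{a:curv}, each payoff in \eqref{pay} is concave in own effort against an active rival; for player 2, use the last expression and $V_2\leq V_1$. So positive solutions of \eqref{foc} are equilibria. Finally, \eqref{lead} has a root. In the difference form, take a maximizer of $(V_1-V_2)z_q(s)-s^2/2$ over $s\in\mathbb{R}$, which exists because $z_q$ is continuous and bounded.
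\end{proof}

The next result is the main step. It does not involve Assumption \ref{a:curv}.

\begin{thmrep}\label{t:comp}
Suppose Assumptions \ref{a:mono} and \ref{a:tie} hold. Let $x$ be an equilibrium under the rule $q$, with lead $\theta$, and let $y$ be an equilibrium under a rule $r\geq q$. Then
\[
y_1\leq x_1\quad\text{and}\quad y_2\leq x_2.
\]
Both inequalities are strict if $r>q$ and $p_0'(\theta)<0$. When $r=q$, Assumption \ref{a:tie} is not needed.
\end{thmrep}

\begin{proof}
Against an effort $a>0$, a lead of $s$ costs player 1 the amount $as$ in the ratio form and $(a+s)^2/2=as+s^2/2+a^2/2$ in the difference form. Up to a term independent of $s$, her payoff is thus
\[
W(s;q,a)=U(s)+qV_1p_0(s)-as,
\]
where $U(s)$ is $V_1p(s)$ or $V_1p(s)-s^2/2$. Every $s\geq\ell$ is reached by a positive effort, so it is interior to her choice set.

Let $\eta$ be the lead at $y$, and suppose that $y_2>x_2$. By Lemma \ref{l:foc}, $x_1=\beta x_2$ and $y_1=\beta y_2$ with $\beta\geq1$, so $\eta\geq\theta\geq\ell$ in either form. The function
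\[
D(s)=W(s;r,y_2)-W(s;q,x_2)=(r-q)V_1p_0(s)-(y_2-x_2)s
\]
has $D'<0$ on $[\ell,\infty)$, by Assumption \ref{a:tie} or because $r=q$. Since $\eta$ maximizes $W(\cdot\,;r,y_2)$ and $\theta$ maximizes $W(\cdot\,;q,x_2)$, we have $D(\eta)\geq D(\theta)$, which forces $\eta=\theta$. But then both objectives are stationary at $\theta$, so $D'(\theta)=0$, a contradiction.

Hence $y_2\leq x_2$, and multiplying by $\beta$ gives $y_1\leq x_1$. If either is an equality, then $y=x$, and \eqref{foc} for the two rules gives $(r-q)p_0'(\theta)=0$.
\end{proof}

The proof is an argument about demand. Player 1 buys her lead, and the effort of player 2 is its price. When more ties go her way, she has less reason to pull ahead. If the price rose as well, she would buy a strictly smaller lead. But efforts stay in the proportion $V_1:V_2$, so her lead cannot shrink when they rise.

We can now read off Theorems 1--4 of \citet{gg}.

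\begin{thmrep}[Goel and Goyal]\label{t:main}
Under Assumptions \ref{a:mono} and \ref{a:curv}, each rule $q$ has exactly one equilibrium. It is given by $x_i^*(q)=V_im_q(\theta_q)$, where $\theta_q$ is the unique root of \eqref{lead}. Suppose that Assumption \ref{a:tie} holds as well.
\begin{itemize}
\item For $V_1>V_2$, both efforts are nonincreasing in $q$, so $q=0$ maximizes total effort. They are strictly decreasing if $p_0'<0$ on $(\ell,\infty)$.
\item For $V_1=V_2=V$, both efforts equal $Vp'(\ell)$ under every rule.
\end{itemize}
\end{thmrep}

\begin{proof}
By Lemma \ref{l:foc}, equilibria exist and correspond one-to-one, through \eqref{foc}, to roots of \eqref{lead}. By Theorem \ref{t:comp} with $r=q$, any two equilibria satisfy $y\leq x$ and $x\leq y$. So the equilibrium and the root are unique. If $V_1>V_2$, then $\theta_q>\ell$, and the first item is Theorem \ref{t:comp}. If $V_1=V_2$, then $\theta_q=\ell$ and $m_q(\ell)=p'(\ell)+qp_0'(\ell)=p'(\ell)$.
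\end{proof}

\section{Discussion}

We add two observations. Neither is needed for the proof above.

\subsection{Strict monotonicity}

\citet{gg} assume that $p_0$ is ``decreasing'' beyond $\ell$, and their proofs take this to mean $p_0'<0$. Theorem \ref{t:main} gives the strict conclusion under that reading, and the weak conclusion under the weak one.

Strictness does require a condition on the derivative. If $p_0'(\theta_q)=0$ for one rule $q$, then $x^*(q)$ solves \eqref{foc} for every rule, and effort is constant. This can happen with $V_1>V_2$ and $p_0$ strictly decreasing beyond $\ell$. In the difference form, let $\sigma(s)=1/(1+\exp(-s))$ and $b=\sigma'(1)$, and take
\[
p_0=(\sigma'-b)^3+b^3,\qquad p=\sigma-p_0/2,\qquad V_1=6,\qquad V_2=6-1/b\approx 0.91.
\]
The bounds $0<\sigma'\leq\min\{\sigma,1/4\}$, $|\sigma''|\leq\min\{\sigma',1/10\}$ and $|\sigma'''|\leq 1/8$ give $0\leq p_0\leq\sigma'$, $|p_0'|\leq\sigma'$ and $|p_0''|\leq 1/20$. So $p$ and $p_0$ define a contest, and $z_q=\sigma+(q-\frac12)p_0$ satisfies $z_q'>0$ and $|z_q''|\leq 1/8<1/V_1$. The function $p_0$ is strictly decreasing on $[0,\infty)$, yet $p_0'(1)=0$ and $\theta=1$ solves \eqref{lead} for every $q$.

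\subsection{General cost functions}

With other costs, efforts need not be proportional to valuations, but they still move together. This is enough, provided we apply the comparison to the player whose effort rises more. For a differentiable cost function $c$ on $[0,\infty)$, put $k(x)=xc'(x)$ in the ratio form and $k(x)=c'(x)$ in the difference form.

\begin{thmrep}\label{t:cost}
Theorem \ref{t:comp} holds for every differentiable cost function such that $k$ is strictly increasing and $k(0)=0$.
\end{thmrep}

\begin{proof}
The cost is continuous and strictly increasing, and $c'(0)=0$ in the difference form. So equilibria are positive, as in Lemma \ref{l:foc}. The first-order conditions are $k(x_i)=V_im_q(\theta)$, and likewise for $y$. Thus $k(x_1)=\beta k(x_2)$ and $k(y_1)=\beta k(y_2)$. It follows that both leads are at least $\ell$, and that $y_1-x_1$ and $y_2-x_2$ have the same sign. If both vanish, the first-order conditions give $(r-q)p_0'(\theta)=0$. It remains to show that they cannot both be positive.

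Taking logarithms of efforts and leads turns the ratio form into a difference form with efforts in $\mathbb{R}$ and strictly increasing marginal cost $k(\exp u)$. This preserves Assumption \ref{a:tie}, so it suffices to treat differences.

Suppose both efforts rise, and label the players so that $y_i-x_i\geq y_j-x_j=d>0$. Write $\Pi_i^q(w,a)$ for the payoff of player $i$ from effort $w$ against effort $a$ under the rule $q$, and let
\[
D(w)=\Pi_i^r(w+d,y_j)-\Pi_i^q(w,x_j).
\]
Player 1 has the same lead $s$ in these two profiles. For $w\in[x_i,y_i-d]$, it lies between the two equilibrium leads, so $s\geq 0$. For either value of $i$, we then have
\[
D'(w)=(r-q)V_ip_0'(s)-c'(w+d)+c'(w)<0.
\]
The first payoff in $D$ is maximized at $w=y_i-d$ and the second at $w=x_i$. Hence $D(y_i-d)\geq D(x_i)$, which forces $y_i-d=x_i$. Both payoffs are then stationary at this point, so $D'(x_i)=0$, a contradiction.
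\end{proof}

Like Theorem \ref{t:comp}, this result compares equilibria when they exist. It does not assert their existence.

\section{Conclusion}

The theorem of Goel and Goyal rests on two facts: equilibrium efforts move together, and each player's effort makes it more expensive for the other to reach a given lead. One revealed-preference comparison turns these facts into uniqueness and monotonicity, for ratios and differences alike. The argument relies on a single lead that both players control. Whether it has a counterpart for mixed equilibria, or for three or more players, is a question we leave open.

\end{document}
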